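\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\BB}{\mathscr{B}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\ff}{\tilde f}
\newcommand{\ee}{\tilde e}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Modular Branching Rules]{Modular Branching Rules for Brauer and Birman--Murakami--Wenzl Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Birman--Murakami--Wenzl algebra; Brauer algebra; modular branching rule; crystal; Jucys--Murphy operators; classical groups.}

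\begin{abstract}
The socle of the restriction of every irreducible module of the Brauer algebra $B_n(z)$ to $B_{n-1}(z)$ is determined, for all $z$ and over every field of characteristic other than two. The same is done for the Birman--Murakami--Wenzl (or B--M--W) algebra $B_n(q,r)$, roots of unity included, unless $q^2=r^2=-1$. The socle is multiplicity free and is read off from an explicit subgraph of Kleshchev's branching graph. We also decide when the restriction is semisimple and when it is irreducible. The same method gives the socle of the tensor product of any irreducible module of a symplectic or special orthogonal group with the natural module, in every odd characteristic, and decides when this product is semisimple.
\end{abstract}

\maketitle

\section{Introduction}
By reducing the problem to a calculation with two Jucys--Murphy operators, we extend Kleshchev's modular branching rule from the symmetric groups to the Brauer and B--M--W algebras. We single out certain edges of Kleshchev's graph, called \emph{admissible}, by the explicit condition~\eqref{adm} on signatures. For an irreducible $B_n$--module $D^\mu$ with $n>|\mu|$, we then show that
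\begin{enumerate}
\item the socle of the restriction of $D^\mu$ to $B_{n-1}$ is the direct sum of the $D^\lambda$ for which $\lambda$ and $\mu$ are joined by an admissible edge, and
\item the signatures of $\mu$ decide whether this restriction is semisimple, and whether it is irreducible.
\end{enumerate}
Parallel statements are proved for the tensor products $L(\mu)\otimes V$ for $\mathrm{Sp}(V)$ and $\mathrm{SO}(V)$. The characteristic is assumed not to be two, and the parameters $q^2=r^2=-1$ are excluded. There is no other condition on the characteristic, the parameters or the weights.

The restriction of the cell modules was described by J.~Enyang~\cite{E}, who used it to obtain sufficient conditions for semisimplicity. Necessary and sufficient conditions are due to H.~Rui and M.~Si~\cite{R,RS}. For irreducible modules, the case $n=|\mu|$ is the theorem of A.~Kleshchev~\cite{K} and J.~Brundan~\cite{B}. The closest earlier work for $n>|\mu|$ is that of M.~De~Visscher and P.~Martin~\cite{DM}, who describe the restrictions completely for the Brauer algebra over $\mathbb{C}$. The model for our theorem on classical groups is the result of Brundan and Kleshchev~\cite{BK} for $\mathrm{GL}(V)$. Categorical actions of $\imath$quantum groups on modules over Brauer categories have recently been constructed in~\cite{BSW,GRS,GRSW}, and condition~\eqref{adm} has the shape of the rule by which H.~Watanabe~\cite{W} turns a crystal into an $\imath$crystal. Our proofs use neither of these theories.

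The material is arranged in the following way.
\begin{enumerate}
\item Section~\ref{prel} defines admissible edges and recalls the branching rule for Iwahori--Hecke algebras.
\item Section~\ref{alg} assembles the irreducible modules, for all $n$, into modules over a category.
\item In Section~\ref{radical}, the first layer of the radical of a standard module is identified inside a twice induced module of the Iwahori--Hecke algebra.
\item Section~\ref{jm} studies the action of the Jucys--Murphy operators on this layer.
\item The branching rule is Theorem~\ref{main}, and its counterpart for classical groups is Theorem~\ref{groups}.
\item Section~\ref{excl} shows by example that the excluded cases behave differently.
\end{enumerate}

\section{Preliminaries}\label{prel}
Throughout, $\kappa$ is a field of characteristic other than two. Since our algebras are split, we may take $\kappa$ algebraically closed. Modules are left modules. In the \emph{Brauer case} we fix $z\in\kappa$. In the \emph{B--M--W case} we fix $q,r\in\kappa^\times$ with $q^2\ne1$ and $(q^2,r^2)\ne(-1,-1)$, and put $z=1+(r-r^{-1})/(q-q^{-1})$. The two cases are treated together by means of the following notation.
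\begin{center}
\begin{tabular}{l|c|c}
&Brauer&B--M--W\\ \hline
$B_n$&$B_n(z)$&$B_n(q,r)$\\
$\HH_n$&$\kappa\mathfrak{S}_n$&$\HH_n(q^2)$\\
$\omega$&$1$&$q-q^{-1}$\\
$e$ (possibly $\infty$)&additive order of $1$&multiplicative order of $q^2$\\
residue of the node $(k,l)$&$\frac{z-1}{2}+l-k$&$rq^{2(l-k)}$\\
$i$ and $j$ are \emph{adjacent}&$i=j\pm1$&$i=q^{\pm2}j$\\
$j'$&$-j$&$j^{-1}$
\end{tabular}
\end{center}
Put $\chi_j=1$ if $j'-j=\omega$, and $\chi_j=0$ otherwise. Thus $\chi_j=1$ means $j=-\frac12$ in the Brauer case, and $j\in\{q^{-1},-q\}$ in the B--M--W case. The sum $\chi_j+\chi_{j'}$ is $1$ if $j$ and $j'$ are adjacent, and $0$ if not. If $j$ is the residue of a node and is adjacent to $j'$, then our hypotheses force $e\ne2$.

\subsection{Signatures and Admissible Edges}
A partition $\mu$ is \emph{$e$--restricted} if $\mu_k-\mu_{k+1}<e$ for all $k$; all partitions below are $e$--restricted. Reading from the bottom row upwards, write $+$ for each addable node and $-$ for each removable node of $\mu$ of residue $j$. This is the \emph{$j$--signature} of $\mu$. Delete consecutive pairs $+-$ until a word ${-}\cdots{-}{+}\cdots{+}$ remains. Let $\eps_j(\mu)$ and $\varphi_j(\mu)$ be the numbers of signs $-$ and $+$ in this word.

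If $\varphi_j(\mu)>0$, adding the node of the leftmost remaining $+$ gives a partition $\lambda=\ff_j\mu$. We then write $\mu=\ee_j\lambda$ and say that $\mu$ and $\lambda$ are joined by an \emph{edge} of residue $j$. Call this edge \emph{admissible} if
\begin{equation}\label{adm}
\begin{cases}
\varphi_{j'}(\lambda)\le\varphi_j(\lambda)+\chi_{j'}&\text{when $j'\ne j$;}\\
\text{$\varphi_j(\lambda)$ is even}&\text{when $j'=j$.}
\end{cases}
\end{equation}

\begin{example}\label{ex1}
Take the Brauer case with $z=2$ in characteristic three, so that $0'=0$, $1'=2$ and $\chi_1=1$. For $\mu=(2,1)$, the signatures of residues $0,1,2$ are $+-$, $-+$ and $+$. The pair $(\varphi_1,\varphi_2)$ equals $(1,1)$ at $\mu$, equals $(0,2)$ at $\ff_1\mu=(3,1)$, and equals $(1,0)$ at $\ff_2\mu=(2,2)$. So the edges from $\mu$ to $\ee_1\mu=(2)$ and to $(2,2)$ are admissible, while the edge to $(3,1)$ is not.
\end{example}

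The edges form the crystal of a level one highest weight module of type $A^{(1)}_{e-1}$ or $A_\infty$~\cite{MM}. They therefore satisfy the local conditions of J.~Stembridge~\cite{S}, of which we need the following.

\begin{lemma}\label{crystal}
Let $\lambda=\ff_j\mu$ and $i\ne j$. If $i,j$ are not adjacent, then $\varphi_i(\lambda)=\varphi_i(\mu)$. If they are adjacent and $e\ne2$, then
\begin{enumerate}
\item $\varphi_i(\lambda)-\varphi_i(\mu)=1+\eps_i(\lambda)-\eps_i(\mu)\in\{0,1\}$;
\item if $\varphi_i(\lambda)=\varphi_i(\mu)>0$, then $\ff_i\ff_j\mu=\ff_j\ff_i\mu$ and $\varphi_j(\ff_i\mu)=\varphi_j(\mu)+1$.
\end{enumerate}
\end{lemma}

\subsection{The Iwahori--Hecke Algebra}
Write $T_i$ for the generators of $\HH_m$. In the Brauer case $T_i=(i,i+1)$, and we put $J_k=\frac{z-1}2+\sum_{i<k}(i,k)$. In the B--M--W case $(T_i-q)(T_i+q^{-1})=0$, and we put $J_1=r$ and $J_{k+1}=T_kJ_kT_k$. Let $\bar D^\mu$ be the head of the Specht module $C^\mu$, labelled as in~\cite{E,M}. These are the irreducible $\HH_m$--modules, and they are self--dual.

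For an $\HH_m$--module $D$, let $RD$ be its restriction to $\HH_{m-1}$, and let $FD=\Hom_{\HH_m}(\HH_{m+1},D)$. Let $\tr:\HH_{m+1}\to\HH_m$ fix $T_w$ for $w\in\mathfrak{S}_m$ and kill the other $T_w$. We identify $\HH_{m+1}\otimes_{\HH_m}D$ with $FD$ by the isomorphism $h\otimes d\mapsto(h_1\mapsto\tr(h_1h)d)$.

An element $c\in\HH_{m+k}$ which commutes with $\HH_m$ defines an endomorphism $\phi\mapsto\phi(c\,\cdot)$ of $F^kD=\Hom_{\HH_m}(\HH_{m+k},D)$. Let $X$ denote the endomorphism of $FD$ defined by $J_{m+1}$, and also the action of $J_m$ on $RD$. Its generalised $j$--eigenspaces define exact functors $F_j$ and $R_j$. The next statement is the branching rule of~\cite{K,B}, in the form given by Proposition~5.20 and Section~7 of~\cite{CR}.

\begin{theorem}\label{hecke}
Let $D=\bar D^\mu$ and $a=\varphi_j(\mu)$.
\begin{enumerate}
\item $F_jD$ is self--dual, and $\End(F_jD)=\kappa[X]/(X-j)^a$.
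\item If $a>0$, the head and socle of $F_jD$ are isomorphic to $\bar D^{\ff_j\mu}$. This factor has multiplicity $a$, and every other composition factor $\bar D^\nu$ has $\eps_j(\nu)\le\eps_j(\mu)$.
\item $\End(R_jD)=\kappa[X]/(X-j)^{\eps_j(\mu)}$, and $R_j^kD\ne0$ if and only if $k\le\eps_j(\mu)$.
\item $R_iF_j\cong F_jR_i$ if $i\ne j$.
\end{enumerate}
\end{theorem}

It follows that, for $a>0$, the image and kernel of $(X-j)^{a-1}$ on $F_jD$ are its socle and its radical. For irreducible $D$, the operator $X$ on $FD$ or $RD$ agrees with the action of a central element. Hence every submodule is $X$--stable, and there are no non--zero maps between summands of different residues.

Let $X_1,X_2$ be the endomorphisms of $F^2D$ defined by $J_{m+1},J_{m+2}$. Thus $X_1=F(X)$, and $X_2$ is the operator $X$ on $F(FD)$. Let $\sigma$ be the endomorphism defined by $T_{m+1}$ in the Brauer case, and by $J_{m+1}T_{m+1}$ in the B--M--W case. Put $\gamma=1$ or $\gamma=\omega X_1X_2$ respectively. The defining relations give $\sigma^2=\gamma/\omega$ and
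\begin{equation}\label{rel}
\sigma f=f^s\sigma-\gamma\,\frac{f-f^s}{X_1-X_2},\qquad\text{where }f^s(X_1,X_2)=f(X_2,X_1).
\end{equation}
Let $W\subseteq F^2D$ be the kernel of $X_1+X_2$ in the Brauer case, and of $X_1X_2-1$ in the B--M--W case. Then $\sigma$ restricts to an involution of $W$, and we define
\begin{equation}\label{Z}
Z=\{w\in W:\sigma w=w\}=(1+\sigma)W.
\end{equation}

\section{The Brauer and B--M--W Algebras}\label{alg}
It is convenient to treat all $n$ at once, as in~\cite{RSo}. Let $\BB$ be the category with objects $0,1,2,\dots$ in which $\BB(m,n)$ is spanned by the Brauer diagrams, or by the tangles modulo the Kauffman relations, with $m$ lower and $n$ upper end points. A loop has value $z$. Then $\BB(n,n)=B_n$, and a basis of $\BB(m,n)$ is obtained by choosing for each Brauer diagram a tangle whose strands are unknotted and lie in separate layers~\cite{MW}.

Write $\cup_i$ and $\cap_i$ for the cup and cap at positions $i,i+1$, and $E_i=\cup_i\cap_i$. The quotient of $B_n$ by the ideal generated by the $E_i$ is $\HH_n$. In the crossing $T_i$, the strand from the lower point $i$ passes in front. In the B--M--W case we have
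\begin{gather*}
T_i-T_i^{-1}=\omega(1-E_i),\qquad T_i\cup_i=r^{-1}\cup_i,\qquad \cap_iT_{i+1}^{\pm1}\cup_i=r^{\pm1},\\
T_iT_{i+1}\cup_i=\cup_{i+1},\qquad T_{i+1}T_i\cup_{i+1}=\cup_i=E_i\cup_{i+1}.
\end{gather*}
In both cases the formulae for $J_k$ also define elements of $B_n$.

A \emph{$\BB$--module} is a linear functor $M$ from $\BB$ to finite dimensional vector spaces, and $M(n)$ is its part of \emph{degree} $n$. The anti--involution which fixes $T_i$ and exchanges $\cup_i$ with $\cap_i$ defines a duality $M\mapsto M^*$.

Let $\bar\BB(m,n)$ be the quotient of $\BB(m,n)$ by the span of the morphisms which factor through an object smaller than $m$. For an $\HH_m$--module $D$, put $\Delta(D)=\bar\BB(m,-)\otimes_{\HH_m}D$, and let $\rad\Delta(D)$ be its largest submodule vanishing in degree $m$. The modules
\[
\DD^\mu=\Delta(\bar D^\mu)/\rad\Delta(\bar D^\mu)
\]
are the irreducible $\BB$--modules, and they are self--dual, since an irreducible module is determined by its part of lowest degree.

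If $n-|\mu|$ is even and non--negative, then $\Delta(C^\mu)(n)$ is the cell module $S^\mu$ of $B_n$, and $\DD^\mu(n)$ is its quotient $D^\mu$ by the radical of the cellular form. These $D^\mu$ are the irreducible $B_n$--modules, except that $D^\varnothing=0$ when $z=0$ and $n>0$~\cite{GL,X}.

\begin{lemma}\label{lowest}
Suppose that the $\BB$--modules $M$ and $N$ are generated in degree $l$ and vanish in lower degrees. Then $\Hom(M,N^*)=\Hom_{\HH_l}(M(l),N(l)^*)$.
\end{lemma}
\begin{proof}
A map $M(l)\to N(l)^*$ extends uniquely to $\Delta(M(l))\to N^*$. The kernel of $\Delta(M(l))\to M$ vanishes in degree $l$, whereas no non--zero submodule of $N^*$ does. So the extension factors through $M$.
\end{proof}

\section{The First Layer of the Radical}\label{radical}
Let $D$ be an $\HH_m$--module, and write $\Delta=\Delta(D)$ and $P=(\rad\Delta)(m+2)$. Every cap kills $P$, so $P$ is an $\HH_{m+2}$--module. For $1\le i<k\le m+2$, put
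\[
c_{ik}=T_{k-1}\cdots T_{i+1}\cup_i,\qquad c^{ik}=\cap_iT_{i+1}^{-1}\cdots T_{k-1}^{-1}.
\]
These are a cup and a cap which join $i$ to $k$ in front of $m$ strands that do not cross one another. By the basis theorem, $\Delta(m+2)=\bigoplus c_{ik}D$, and $P$ is the common kernel of the $c^{ik}$.

\begin{lemma}\label{pi}
There is a surjection of $B_{m+1}$--modules $\pi:\Delta(m+2)\to FD$ given by $b\cup_{m+1}d\mapsto b\otimes d$, for $b\in B_{m+1}$ and $d\in D$. Its kernel is
\[
\bigoplus_{k\le m+1}c_{ik}D=\bigl(\BB(m-1,m+1)\otimes1\bigr)D,
\]
and contains no non--zero $B_{m+2}$--submodule.
\end{lemma}
\begin{proof}
The map $b\mapsto b\cup_{m+1}$ is a bijection $B_{m+1}\to\BB(m,m+2)$, whose inverse bends the last upper end point down. Bending a morphism which factors through an object smaller than $m$, or which lies in $\BB(m-1,m+1)\otimes1$, gives one which vanishes in $\HH_{m+1}$. Bending the $c_{i,m+2}$ gives the elements $T_i^{-1}\cdots T_m^{-1}$, which form a basis of $\HH_{m+1}$ over $\HH_m$. So $\pi$ is well defined and surjective, with the stated kernel.

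Given $w=\sum c_{ik}d_{ik}\ne0$, take $k$ maximal with some $d_{ik}\ne0$. The braid $T_{m+1}\cdots T_k$ carries $c_{ik}$ to $c_{i,m+2}$ and preserves $c_{il}D$ for $l<k$. It therefore moves $w$ out of $\ker\pi$.
\end{proof}

Let $\tau(w)=\pi(w)(1)$, so that $\tau(b\cup_{m+1}d)=\tr(b)d$. Define $\iota:P\to F^2D$ by $\iota(w)(h)=\tau(hw)$. As an element of $F(FD)$, this is the map $h\mapsto\pi(hw)$, so $\iota$ is injective by Lemma~\ref{pi}. The Brauer case of the next statement is in essence a calculation of P.~Hanlon, D.~Wales and W.~Doran~\cite{HW,DWH}. The B--M--W case requires another argument, because $\HH_{m+2}$ does not act on $\Delta(m+2)$.

\begin{theorem}\label{layer}
The map $\iota$ is an isomorphism of $P$ onto $Z$.
\end{theorem}
\begin{proof}
Put $g=\binom{m+2}2\dim D$, so that $\dim\Delta(m+2)=g$ and $\dim F^2D=2g$.

In the Brauer case, $\iota$ is defined and injective on all of $\Delta(m+2)$, by the proof of Lemma~\ref{pi}. The map $\tau$ extracts the coefficient of $\cup_{m+1}$. Hence the image of $\iota$ is fixed by $\sigma$, and by dimension it is the whole fixed space. Now
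\[
J_{m+1}+J_{m+2}=z-1+T_{m+1}+\sum_{i\le m}\bigl((i,m+1)+(i,m+2)\bigr).
\]
Considering diagrams whose cup has two, one or no ends in $\{m+1,m+2\}$, we find $\cap_{m+1}w=\tau((J_{m+1}+J_{m+2})w)$. Since $w\in P$ if and only if $\cap_{m+1}hw=0$ for all permutations $h$, it follows that $\iota(P)=Z$.

In the B--M--W case $Z=\ker(\sigma-1)$, and we proceed in three steps.

(i) We claim that $\tau(J_{m+1}T_{m+1}w)=\tau(w)$ for all $w\in\Delta(m+2)$, which gives $\iota(P)\subseteq Z$. Both sides commute with $B_m$, and $B_{m+1}=B_m+B_mT_mB_m+B_mE_mB_m$. So it suffices to take $w=b\cup_{m+1}d$ with $b\in\{1,T_m,E_m\}$, where only $b=1$ occurs if $m=0$. We have
\begin{align*}
J_{m+1}T_{m+1}\cup_{m+1}&=r^{-1}J_{m+1}\cup_{m+1},\\
J_{m+1}T_{m+1}T_m\cup_{m+1}&=J_{m+1}E_m\cup_{m+1},\\
J_{m+1}T_{m+1}E_m\cup_{m+1}&=J_{m+1}T_m^{-1}\cup_{m+1}=T_mJ_m\cup_{m+1}.
\end{align*}
In $\HH_{m+1}$ we have $E_m=0$, $\tr(T_m)=\tr(T_mJ_m)=0$ and $r^{-1}J_{m+1}=1+\omega\sum_{i\le m}T_{(i,m+1)}$. The claim follows.

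(ii) Replace $r$ by an indeterminate $t$, and work over $A=\kappa[t^{\pm1}]$. Let $\Gamma$ be the $g\times g$ matrix over $A$ whose blocks give the action of the $c^{ln}c_{ik}$ on $D$. The diagonal blocks are $1+(t-t^{-1})/\omega$. In any block, the strands which avoid the points $i,k,l,n$ lie behind all the others, so the dependence on $t$ can be found after deleting them.

If the two pairs have one point in common, the possibilities are
\[
c^{12}c_{23}=c^{23}c_{12}=1,\qquad c^{12}c_{13}=c^{13}c_{23}=t,\qquad c^{13}c_{12}=c^{23}c_{13}=t^{-1}.
\]
If the pairs are disjoint and do not interlace, the tangle factors through $m-2$ and acts as zero. The remaining cases are $c^{13}c_{24}=\cap_1T_2^{-2}\cup_3$ and $c^{24}c_{13}=\cap_3T_2^{2}\cup_1$. Substitute $T_2^{\pm2}=1\pm\omega T_2^{\pm1}\mp\omega t^{\mp1}E_2$. The first term acts as zero, the second gives a crossing, and the third gives two parallel strands.

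Thus $\Gamma=t\Gamma_++\Gamma_0+t^{-1}\Gamma_-$, with matrices $\Gamma_\pm,\Gamma_0$ over $\kappa$. Off the diagonal, $t$ occurs only when $l+n<i+k$, and $t^{-1}$ only when $l+n>i+k$. So $\Gamma_\pm$ is block triangular with diagonal $\pm\omega^{-1}$. The extreme terms of $\det\Gamma$ therefore have degrees $g$ and $-g$, and $\dim_\kappa A/(\det\Gamma)=2g$.

(iii) Over $A$ we have $\sigma=t\sigma_0$, with $\sigma_0$ an automorphism of $F^2D$. Hence also $\dim_\kappa A/(\det(\sigma-1))=2g$. Lemma~\ref{pi} and step (i) remain valid with coefficients in any $A$--module $Y$, and give an injection, natural in $Y$,
\[
\iota_Y:\ker(\Gamma\text{ on }Y^g)\longrightarrow\ker(\sigma-1\text{ on }Y^{2g}).
\]
Take $Y=\kappa(t)/A$. By the Smith normal form, both kernels have dimension $2g$, so $\iota_Y$ is bijective. The elements of $Y$ killed by $t-r$ form a copy of $A/(t-r)$. Passing to such elements on both sides gives $\iota(P)=Z$.
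\end{proof}

\section{Jucys--Murphy Operators}\label{jm}
In this section $D=\bar D^\mu$. We use only Lemma~\ref{crystal}, Theorem~\ref{hecke} and the relations between $X_1,X_2$ and $\sigma$.

We have $W=\bigoplus_jW_j$, where $W_j=W\cap F_{j'}F_jD$. Let $Z_j$ be the projection of $Z$ to $W_j$, and let $h_j$ be the least $h\ge0$ with $(X_1-j)^hZ_j=0$. Our aim is to compare $h_j$ with $\varphi_j(\mu)$. Clearly $h_j\le\varphi_j(\mu)$, so we fix $j$ with
\[
a=\varphi_j(\mu)>0,\qquad\text{and put}\qquad\lambda=\ff_j\mu,\quad N=F_{j'}F_jD,\quad N'=F_jF_{j'}D.
\]

Let $y_i(X)=X-i$ in the Brauer case, and $y_i(X)=(X-i)/(X+i)$ in the B--M--W case. Define nilpotent operators $u,v$ by
\[
(u,v)=(y_j(X_1),y_{j'}(X_2))\text{ on }N,\qquad(u,v)=(y_j(X_2),y_{j'}(X_1))\text{ on }N'\text{ if }j'\ne j.
\]
Then $W_j$ and $W_{j'}$ are the kernels of $u+v$ on $N$ and $N'$. A \emph{unit} means an invertible power series in $u,v$. The \emph{height} of a subspace $Y$ is the least $h$ with $u^hY=0$, so $h_j$ is the height of $Z_j$. By Theorem~\ref{hecke},
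\begin{equation}\label{top}
u^aN=0,\qquad u^{a-1}N\cong F_{j'}\bar D^\lambda,\qquad u^{a-1}v^kN\ne0\iff k<\varphi_{j'}(\lambda).
\end{equation}
By~\eqref{rel}, the operator $\Phi=(X_1-X_2)\sigma+\gamma$ satisfies $\Phi f=f^s\Phi$ and
\begin{equation}\label{Phi}
-\Phi^2=\begin{cases}(X_1-X_2-1)(X_1-X_2+1)&\text{(Brauer),}\\
X_1X_2(X_1-q^2X_2)(X_1-q^{-2}X_2)&\text{(B--M--W).}\end{cases}
\end{equation}
On $W$, the operator $x=(X_1-X_2)/2\omega$ satisfies $\sigma x+x\sigma=-1$.

\begin{lemma}\label{gor}
Let $f,g\in\kappa[u,v]$ be coprime homogeneous polynomials of positive degree, and let $S=\kappa[u,v]/(f,g)$. Suppose that an element $w$ of a $\kappa[u,v]$--module is killed by $f$ and $g$, but not by all monomials of degree $\deg f+\deg g-2$. Then $\kappa[u,v]w\cong S$, and the kernel of $u+v$ on this module has height $\dim S/(u+v)$.
\end{lemma}
\begin{proof}
The complete intersection $S$ is a Frobenius algebra, with one--dimensional socle in degree $\deg f+\deg g-2$. The annihilator of $w$ in $S$ misses the socle, and so is zero. The kernel of $u+v$ on $S$ is dual to $S/(u+v)$, which is a quotient of $\kappa[u]$.
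\end{proof}

\begin{lemma}\label{fixed}
Suppose that $j'=j$. Let $Y\subseteq N$ be stable under $X_1,X_2,\sigma$, and let $c\ge0$ satisfy $u^cY=0$. If $c\ge2$, assume also that $u^{c-1}v^{c-2}Y\ne0$. Then $Z\cap Y$ has height $2\lfloor c/2\rfloor$. In particular, $h_j=2\lfloor a/2\rfloor$.
\end{lemma}
\begin{proof}
By~\eqref{Phi}, $\Phi$ is invertible on $Y$, so $v^cY=0$. Relation~\eqref{rel} holds on $N$ for rational functions $f$ regular at $(j,j)$, and $X_1-X_2$ is a unit times $u-v$. Taking $f=u^c$ shows that $g=(u^c-v^c)/(u-v)$ kills $Y$. Thus $Y=0$ if $c\le1$.

Let $c\ge2$ and $k=2\lfloor c/2\rfloor$. Since $g(u,-u)$ is $0$ for even $c$ and $u^{c-1}$ for odd $c$, we have $\kappa[u,v]/(u^c,g,u+v)=\kappa[u]/(u^k)$. By Lemma~\ref{gor}, $W\cap Y$ has height exactly $k$. On this space $x$ is a unit times $u$, so there is $w\in W\cap Y$ with $x^{k-1}w\ne0$. Then $(1+\sigma)xw\in Z\cap Y$, and
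\[
x^{k-1}(1+\sigma)xw=x^kw-x^k\sigma w-x^{k-1}w=-x^{k-1}w\ne0.
\]
For the last assertion, take $Y=N$ and $c=a$, and use~\eqref{top}.
\end{proof}

When $j'\ne j$, define $\psi=(X_1-X_2)^{-1}\Phi$ on $N\oplus N'$. This operator exchanges $N$ and $N'$ and commutes with $u$ and $v$. By~\eqref{Phi}, $\psi^2$ is a unit if $j,j'$ are not adjacent. If they are adjacent, then $e\ne2$, and $\psi^2$ is a unit times $u-v$.

\begin{lemma}\label{proj}
Suppose that $j'\ne j$. Then $Z_j=W_j$ if $\chi_{j'}=0$, and $Z_j=\psi W_{j'}$ if $\chi_{j'}=1$.
\end{lemma}
\begin{proof}
On $W_j\oplus W_{j'}$ we have $\sigma=\psi-(2x)^{-1}$ and $\psi^2=1-(2x)^{-2}$. So~\eqref{Z} gives $Z_j=(1-(2x)^{-1})W_j+\psi W_{j'}$. The eigenvalue of $2x$ on $W_j$ is $(j-j')/\omega$. If $\chi_{j'}=0$, then $1-(2x)^{-1}$ is invertible on $W_j$. If $\chi_{j'}=1$, then $1+(2x)^{-1}$ is invertible there, and $(1-(2x)^{-1})W_j=\psi^2W_j\subseteq\psi W_{j'}$.
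\end{proof}

\begin{proposition}\label{key}
Suppose that $j'\ne j$, and put $\beta=\varphi_{j'}(\mu)$ and $b=\varphi_{j'}(\lambda)$. Then
\begin{equation}\label{bounds}
\min(a,b-\chi_{j'})\le h_j\le\min(a,\beta+\chi_j).
\end{equation}
Moreover, $h_j=a$ if and only if $b-\chi_{j'}\ge a$.
\end{proposition}
\begin{proof}
We have $u^aN=0$ and $v^\beta N'=0$. Write $S_0=\kappa[u,v]/(u^a,v^\beta)$. Note that the last assertion follows from~\eqref{bounds} whenever $b-\chi_{j'}=\beta+\chi_j$.

If $j,j'$ are not adjacent, then $b=\beta$ and $\chi_j=\chi_{j'}=0$. As $\psi$ is invertible, $v^\beta N=0$. By~\eqref{top} and Lemma~\ref{gor}, the space $Z_j=W_j$ has height $\min(a,\beta)$, as required.

Now let $j,j'$ be adjacent. Applying $\psi^2$ shows that $(u-v)v^\beta N=0$ and $(u-v)u^aN'=0$. Hence $u^{\beta+1}W_j=0$ and $u^\beta W_{j'}=0$, and Lemma~\ref{proj} gives the upper bound. By Lemma~\ref{crystal}, there are three cases.

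(i) Suppose that $b=\beta+1$, so that the two bounds agree. By~\eqref{top}, there is $w\in N$ with $u^{a-1}v^\beta w\ne0$. If $\chi_j=1$, apply Lemma~\ref{gor} to $w$ and the polynomials $u^a$ and $(u-v)v^\beta$. It shows that $Z_j=W_j$ has height at least $\min(a,\beta+1)$.

If $\chi_{j'}=1$, we may assume that $\beta>0$. The vector $\psi w$ is killed by $u^a$ and $v^\beta$, and $\psi(u^{a-1}v^{\beta-1}\psi w)$ is a unit times $u^{a-1}v^\beta w\ne0$. So $\psi w$ generates a copy of $S_0$ in $N'$, on which $\psi$ is injective. Therefore $Z_j=\psi W_{j'}$ has height at least $\min(a,\beta)$.

(ii) Suppose that $b=\beta=0$. The lower bound is trivial, and $h_j<a$ by~\eqref{top}.

(iii) Suppose that $b=\beta>0$. Put $\xi=\ff_{j'}\mu$ and $\nu=\ff_{j'}\lambda$. Lemma~\ref{crystal} gives
\[
\nu=\ff_j\xi,\qquad\varphi_j(\xi)=a+1,\qquad\eps_j(\nu)=\eps_j(\mu)+1.
\]
If $Y\not\cong\bar D^\lambda$ is a composition factor of $F_jD$, then Theorem~\ref{hecke} shows that $R_j^{\eps_j(\mu)+1}$ kills $F_{j'}Y$. It does not kill $\bar D^\nu$. Consequently
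\[
[N:\bar D^\nu]=[F_jD:\bar D^\lambda]\,[F_{j'}\bar D^\lambda:\bar D^\nu]=a\beta.
\]
Let $\eta$ be a primitive idempotent belonging to $\bar D^\nu$ in the image of $\HH_{m+2}$ in $\End_\kappa(F^2D)$. Then $\eta$ commutes with $u,v,\psi$, and $\dim\eta N=a\beta$.

The module $u^av^{\beta-1}N'$ is the socle of $v^{\beta-1}N'\cong F_j\bar D^\xi$, and is isomorphic to $\bar D^\nu$. So there is $w'\in\eta N'$ with $u^av^{\beta-1}w'\ne0$. The vector $\psi w'$ is killed by $u^a$ and $v^\beta$, and $\psi(u^{a-1}v^{\beta-1}\psi w')$ is a unit times $u^av^{\beta-1}w'$. Hence $\psi w'$ generates a copy of $S_0$ on which $\psi$ is injective. Comparing dimensions, we obtain
\begin{equation}\label{local}
\eta N\cong S_0,\qquad\text{and $\psi$ is injective on $\eta N$.}
\end{equation}
By~\eqref{top}, $u^{a-1}Z_j$ is a submodule of a module with socle $\bar D^\nu$. So $h_j=a$ if and only if $u^{a-1}\eta Z_j\ne0$.

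If $\chi_j=1$, then $\eta Z_j=\eta W_j$ has height $\min(a,\beta)$ by~\eqref{local}, and both remaining assertions follow.

Let $\chi_{j'}=1$, so that $\psi Z_j=\psi^2W_{j'}=uW_{j'}$. Lemma~\ref{gor}, applied to $w'$ and the polynomials $(u-v)u^a$ and $v^\beta$, shows that $W_{j'}$ has height at least $\min(a+1,\beta)$. Thus $h_j\ge\min(a,\beta-1)$. Conversely, if $h_j=a$, then~\eqref{local} gives $0\ne\psi u^{a-1}\eta Z_j\subseteq u^aW_{j'}$. Since $u^\beta W_{j'}=0$, this forces $\beta-1\ge a$.
\end{proof}

Since $\varphi_j(\lambda)=a-1$, Lemma~\ref{fixed} and Proposition~\ref{key} combine to give
\begin{equation}\label{crit}
h_j<\varphi_j(\mu)\iff\text{the edge joining $\mu$ to $\ff_j\mu$ is admissible.}
\end{equation}

\section{Restriction}\label{res}
For a $\BB$--module $M$, define $\Theta M$ by $(\Theta M)(n)=M(n+1)$, with a morphism $f$ acting as $f\otimes1$. Thus $(\Theta\DD^\mu)(n-1)$ is the restriction $\Res(D^\mu)$ from $B_n$ to $B_{n-1}$. The functor $\Theta$ is exact and commutes with duality, and the cup and cap make it self--adjoint.

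\begin{proposition}\label{theta}
The socle of $M=\Theta\DD^\mu$ is the direct sum of the $\DD^\lambda$ for which $\lambda$ is joined to $\mu$ by an admissible edge. Moreover,
\begin{equation}\label{end}
\dim\End(M)=\sum_j\eps_j(\mu)+\sum_j\bigl(\varphi_j(\mu)-h_j\bigr).
\end{equation}
\end{proposition}
\begin{proof}
Let $m=|\mu|$ and $D=\bar D^\mu$. Every morphism $m\to n+1$ has the form $(f\otimes1)\cup_{m+1}$, so $M$ is generated in degree $m+1$. Its only part of lower degree is $M(m-1)=RD$, read as zero if $m=0$. Let $\bar M$ be the quotient of $M$ by the submodule which $RD$ generates. By Lemma~\ref{pi},
\[
\bar M(m+1)=FD/K=\bigoplus_jF_jD/K_j,\qquad\text{where $K=\pi(P)$ and $K_j=K\cap F_jD$.}
\]
Since $\iota(w)$ is the map $h\mapsto\pi(hw)$, Theorem~\ref{layer} shows that a polynomial in $X$ kills $K$ if and only if the same polynomial in $X_1$ kills $Z$. Hence the annihilator of $K_j$ in $\End(F_jD)$ is generated by $(X-j)^{h_j}$.

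By self--duality and adjunction,
\[
\Hom(\DD^\lambda,\Theta\DD^\mu)\cong\Hom(\Theta\DD^\mu,\DD^\lambda)\cong\Hom(\DD^\mu,\Theta\DD^\lambda).
\]
If these spaces are non--zero, then comparing lowest degrees and parities gives $|\lambda|=m\pm1$. By symmetry, we need only treat $|\lambda|=m+1$. Then Lemma~\ref{lowest} gives
\[
\Hom(M,\DD^\lambda)=\Hom(\bar M,\DD^\lambda)=\Hom(FD/K,\bar D^\lambda).
\]
By Theorem~\ref{hecke}, this space has dimension at most one. It is non--zero exactly when $\lambda=\ff_j\mu$ for some $j$ and $K_j$ lies in the radical of $F_jD$. The latter condition means $h_j<\varphi_j(\mu)$, so~\eqref{crit} proves the first assertion.

The Jucys--Murphy operators $L_{n+1}\in B_{n+1}$ of~\cite{E} commute with all morphisms $f\otimes1$, and so define an endomorphism of $M$. In degree $m-1$ it generates $\End(RD)$. Thus $\End(M)\to\End(RD)$ is surjective, which accounts for the first sum in~\eqref{end}.

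The largest submodule of $M\cong M^*$ vanishing in degree $m-1$ is $\bar M^*$. So the kernel of this surjection is $\Hom(\bar M,\bar M^*)$, which by Lemma~\ref{lowest} equals
\[
\bigoplus_j\Hom\bigl(F_jD/K_j,(F_jD/K_j)^*\bigr).
\]
Identify $F_jD$ with its dual. The $j$--th summand consists of the $f\in\End(F_jD)$ such that both $f$ and its transpose kill $K_j$. Transposition preserves every ideal of the uniserial algebra $\End(F_jD)$. The summand is therefore the ideal generated by $(X-j)^{h_j}$, of dimension $\varphi_j(\mu)-h_j$.
\end{proof}

If $n=|\mu|$, then $D^\mu=\bar D^\mu$, and its restriction is described in~\cite{K,B}. The next theorem deals with all the other irreducible modules.

\begin{theorem}\label{main}
Let $B_n$ be a Brauer algebra, or a B--M--W algebra with $(q^2,r^2)\ne(-1,-1)$, over a field of characteristic other than two. Let $D^\mu$ be an irreducible $B_n$--module with $n>|\mu|$.
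\begin{enumerate}
\item The socle and the head of $\Res(D^\mu)$ are isomorphic to $\bigoplus_\lambda D^\lambda$, where $\lambda$ runs over the partitions joined to $\mu$ by an admissible edge.
\item $\Res(D^\mu)$ is semisimple if and only if the following hold for every $j$:
\begin{enumerate}
\item either $\eps_j(\mu)=0$, or $\eps_j(\mu)=1$ and the edge joining $\ee_j\mu$ to $\mu$ is admissible;
\item $\varphi_j(\mu)\le\varphi_{j'}(\mu)+\chi_j+1$.
\end{enumerate}
\item $\Res(D^\mu)$ is irreducible if and only if either $\mu=\varnothing$, or $\sum_j\eps_j(\mu)=1$ and no edge joining $\mu$ to a partition of $|\mu|+1$ is admissible.
\end{enumerate}
\end{theorem}
\begin{proof}
Keep the notation of the last proof. The object $m+1$ is positive, so it is a retract of $n-1$. Hence $M$ is generated by $M(n-1)=\Res(D^\mu)$ and, dually, every non--zero submodule of $M$ is non--zero in degree $n-1$. It follows that an irreducible $B_{n-1}$--submodule of $M(n-1)$ generates an irreducible submodule of $M$. So the socle of $M(n-1)$ is the degree $n-1$ part of the socle of $M$, and $M(n-1)$ is semisimple, or irreducible, exactly when $M$ is. Proposition~\ref{theta} and self--duality now give (1).

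Let $d$ be the number of admissible edges at $\mu$. The composites $M\to\DD^\lambda\to M$ are $d$ linearly independent endomorphisms with image in the socle. They span $\End(M)$ if $M$ is semisimple; otherwise their span does not contain the identity. So $M$ is semisimple if and only if $\dim\End(M)=d$. By~\eqref{crit} and~\eqref{end}, this means that, for every $j$, condition (a) holds and $\varphi_j(\mu)-h_j\le1$.

Assume (a) for all residues. We show that $\varphi_j(\mu)-h_j\le1$ is equivalent to (b). Both hold if $\varphi_j(\mu)=0$ or $j'=j$, so we may use the notation of Proposition~\ref{key}. If $\eps_{j'}(\mu)=0$, then the two bounds in~\eqref{bounds} agree, by Lemma~\ref{crystal}. So $h_j=\min(a,\beta+\chi_j)$, and the equivalence follows. If $\eps_{j'}(\mu)=1$, then (a) says that $a\le\beta+\chi_j$. In this case (b) holds, and $h_j\ge\min(a,\beta+\chi_j-1)\ge a-1$. This proves (2).

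The same count shows that $M$ is irreducible if and only if $\dim\End(M)=1$. Now (3) follows from~\eqref{end}, since $\sum_j\varphi_j(\varnothing)=1$, and $\sum_j\eps_j(\mu)\ge1$ for $\mu\ne\varnothing$.
\end{proof}

\begin{example}
In Example~\ref{ex1}, conditions (a) and (b) hold. So for $B_n(2)$ in characteristic three we have $\Res(D^{(2,1)})\cong D^{(2)}\oplus D^{(2,2)}$ for all odd $n\ge5$.
\end{example}

\section{Symplectic and Orthogonal Groups}\label{classical}
Let $\kappa$ have odd characteristic $p$, and let $G$ be $\mathrm{Sp}_{2\ell}$, $\mathrm{SO}_{2\ell}$ or $\mathrm{SO}_{2\ell+1}$, with natural module $V$. Write $L(\mu)$ for the irreducible module of dominant highest weight $\mu\in\mathbb{Z}^\ell$. Put $\rho_k=\ell-k+1$, $\ell-k$ or $\ell-k+\frac12$ respectively. For $j\in\mathbb{F}_p$, put $j'=-j$. Let $\chi_j$ be the indicator function of $j=-\frac12$, except that for $\mathrm{SO}_{2\ell}$ it is that of $j=\frac12$.

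To form the $j$--signature of a non--increasing $\mu\in\mathbb{Z}^\ell$, run through $k=1,\dots,\ell$. Write $+$ if $\mu_k+\rho_k+j=\frac12$ in $\mathbb{F}_p$, and $-$ if $\mu_k+\rho_k+j=-\frac12$. Define $\eps_j$ and $\varphi_j$ as before, and let $\ff_j$ subtract $1$ from the coordinate of the leftmost remaining $+$. Admissible edges are defined by~\eqref{adm}, except that ``even'' is replaced by ``odd'' for $\mathrm{SO}_{2\ell+1}$.

\begin{theorem}\label{groups}
Let $\mu$ be dominant. The socle of $L(\mu)\otimes V$ is the direct sum of the $L(\lambda)$ for which $\lambda$ is joined to $\mu$ by an admissible edge, together with one copy of $L(\mu)$ if $G=\mathrm{SO}_{2\ell+1}$ and $\varphi_0(\mu)=0$. The module $L(\mu)\otimes V$ is semisimple if and only if conditions \textup{(a)} and \textup{(b)} of Theorem~\ref{main} hold for every $j$.
\end{theorem}
\begin{proof}
Write $V=U\oplus U^*$ or $V=U\oplus\kappa v_0\oplus U^*$, with $U$ and $U^*$ isotropic. The stabiliser $Q$ of $U$ is a parabolic subgroup with Levi factor $\mathrm{GL}(U)$. On $\mathrm{GL}(U)$--modules put $F=-\otimes U^*$ and $R=-\otimes U$. Let $X=\Omega+\frac12-\rho_\ell$ on $F$, where $\Omega=\sum e_{ik}\otimes e_{ki}$, and let $\sigma$ be the flip of $U^*\otimes U^*$.

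These operators satisfy~\eqref{rel} as in the Brauer case. Lemma~\ref{crystal} and Theorem~\ref{hecke} hold for irreducible $\mathrm{GL}(U)$--modules, with the signatures above and with contravariant duality (\cite{BK}, and Section~7.5 of~\cite{CR}). So Section~\ref{jm} applies, with the group algebra of $\mathrm{GL}(U)$ in place of $\HH_{m+2}$. For $\mathrm{SO}_{2\ell}$ we apply it to $(-X,-\sigma)$, which explains the change in $\chi_j$; in that case $Z$ consists of alternating tensors.

Give a weight $\nu$ the \emph{depth} $\sum_k(\mu_k-\nu_k)$. The part of $L(\mu)$ of depth $0$ is the irreducible $\mathrm{GL}(U)$--module $D$ of highest weight $\mu$ (II.2.11 of~\cite{J}). Put $\Delta(D)=\mathrm{Dist}(G)\otimes_{\mathrm{Dist}(Q)}D$, and let $P_k$ be the part of depth $k$ of the kernel of $\Delta(D)\to L(\mu)$. Lemma~\ref{lowest} holds with depth in place of degree, by the same proof.

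The module $M=L(\mu)\otimes V$ is generated by $D\otimes V$, and its part of depth $-1$ is $RD$. The Casimir tensor of $\mathfrak{g}=\mathrm{Lie}(G)$ acts there as a non--zero multiple of $\Omega$, so $\End(M)\to\End(RD)$ is surjective. Let $\bar M$ be the quotient of $M$ by the submodule generated in depths less than $1$. By the tensor identity, $\bar M$ is a quotient of $\Delta(FD)$; write its part of depth $1$ as $FD/K$. It remains to find $K$ and, for $\mathrm{SO}_{2\ell+1}$, to deal with depth $0$.

We use one observation. Let $\mathfrak{g}^+$ and $\mathfrak{g}^-$ be opposite graded pieces of $\mathfrak{g}$, which are dual under the trace form, and let $Y$ be a $\mathrm{GL}(U)$--module. By invariance of the form, the map
\begin{equation}\label{cas}
Y\otimes\mathfrak{g}^-\to\Hom(\mathfrak{g}^+,Y)=Y\otimes\mathfrak{g}^-,\qquad d\otimes y\mapsto(y^+\mapsto[y^+,y]d),
\end{equation}
is a non--zero multiple of $\Omega$, with a factor independent of $Y$.

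(i) Let $G$ be $\mathrm{Sp}_{2\ell}$ or $\mathrm{SO}_{2\ell}$. The negative nilradical $\mathfrak{g}^-$ consists of the symmetric, respectively alternating, tensors in $U^*\otimes U^*$. The part of $\Delta(D)$ of depth $2$ is $D\otimes\mathfrak{g}^-\subseteq F^2D$, and $\Omega$ acts on it as $X_1+X_2$. So $P_2=Z$ by~\eqref{cas}.

In $\bar M$ we have $yd\otimes w=-d\otimes yw$ for $y\in\mathfrak{g}^-$, $d\in D$ and $w\in U$. Thus $K$ is obtained from $Z$ by contracting the last tensor factor with $U$. A polynomial in $X$ therefore kills $K$ if and only if the same polynomial in $X_1$ kills $Z$. The proofs of Proposition~\ref{theta} and of Theorem~\ref{main}(2) now apply without change. The weights $\lambda$ which occur are dominant: this is clear for $\ee_j\mu$, and if $\lambda=\ff_j\mu$ with $K_j\ne F_jD$, then $\bar M$ has an irreducible quotient of highest weight $\lambda$.

(ii) Let $G=\mathrm{SO}_{2\ell+1}$. As $p$ is odd, the negative nilradical $U^*\oplus\bigwedge^2U^*$ is generated by $\mathfrak{g}^-=U^*$. The parts of $\Delta(D)$ of depths $1$ and $2$ are $FD$ and $F^2D$, where $d\otimes y_1\otimes y_2$ stands for $y_2y_1d$. By~\eqref{cas} and the Leibniz rule, the action of $\mathfrak{g}^+$ on these parts is given, up to a scalar, by $X$ and by $C=X_2+\sigma X_1=X_2(1+\sigma)-1$. Hence $P_1=\ker X$ and $P_2=\ker X_1C$. We claim that
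\begin{equation}\label{odd}
X_1P_2=Z\cap X_1X_2F^2D.
\end{equation}
By~\eqref{rel}, $(1+\sigma)C=(X_1+X_2)(1+\sigma)$. If $w\in P_2$, then $X_1w=X_1X_2(1+\sigma)w$ is fixed by $\sigma$, and $(X_1+X_2)X_1w=(1+\sigma)X_1X_2Cw=0$. Conversely, an element of the right hand side of~\eqref{odd} can be written as $X_1X_2w$ with $\sigma w=w$. Then $X_1CX_2w=(X_1+X_2)X_1X_2w=0$, so $X_2w\in P_2$. This proves the claim.

As in (i), $K$ is the sum of $P_1$, which comes from $P_1\otimes v_0$, and the contraction of $P_2\otimes U$. For $j\ne0$, it follows from~\eqref{odd} that the annihilator of $K_j$ is generated by $(X-j)^{h_j}$, as before. Suppose that $a=\varphi_0(\mu)>0$, so that $K_0\ne0$. Apply Lemma~\ref{fixed} with $Y=X_1X_2F_0^2D$ and $c=a-1$. Together with~\eqref{odd}, it shows that $h_0$ must be replaced by $1+2\lfloor(a-1)/2\rfloor$. This number is $a-1$ if $\varphi_0(\ff_0\mu)$ is odd, and $a$ otherwise, in agreement with the modified definition of admissibility.

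Finally, let $M'$ be the quotient of $M$ by the submodule generated in depth $-1$. Its part of depth $0$ is the quotient of $D$ by the contraction of $P_1\otimes U$. This is zero if $\varphi_0(\mu)>0$, and is $D$ if $\varphi_0(\mu)=0$. In the second case, factor out of $M'$ its largest submodule vanishing in depth $0$. The result $M''$ contains $L(\mu)$ and is generated in depths $0$ and $1$. Its part of depth $1$ embeds in $\Hom(\mathfrak{g}^+,D)=FD$, while that of $L(\mu)$ is already $FD$, because $P_1=0$. So $M''=L(\mu)$.

Thus depth $0$ contributes nothing if $\varphi_0(\mu)>0$. If $\varphi_0(\mu)=0$, it contributes one copy of $L(\mu)$ to the head of $M$, and it adds $1$ to~\eqref{end}, through the composite $M\to L(\mu)\to M$. The argument now concludes as in (i).
\end{proof}

\section{The Excluded Parameters}\label{excl}
We have not determined the branching rule in characteristic two, or when $q^2=r^2=-1$. The next example shows that the answer changes in both cases. For $q^2=r^2=-1$ it cannot be read off from the signatures alone.

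\begin{example}
Let $r=q$, so that $z=2$. In characteristic two, $D^\varnothing=0$ for $n>0$, so the edge from $\varnothing$ to $(1)$ is lost, although it satisfies~\eqref{adm}.

Now let $q^2=-1$, in characteristic other than two. By Example~3.3 of~\cite{E}, the Gram matrix of the $B_3(q,r)$--module $S^{(1)}$ is
\[
\begin{bmatrix}2&q&1\\ q&-2&-q\\ 1&-q&2\end{bmatrix}.
\]
Its rank is one in characteristic three, and two otherwise. So $\Res(D^{(1)})$ is irreducible in characteristic three. In the other characteristics, the central idempotent $\frac12E_1$ of $B_2(q,r)$ splits it into two irreducible summands. The signatures are the same in both situations.
\end{example}

\end{document}
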